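\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\To}{\mathcal{T}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BMOA}{\mathbf{BMOA}}
\newcommand{\Mult}[1]{\mathbf{Mult}(#1)}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A Pythagorean theorem for multipliers]{A Pythagorean theorem for multipliers of sub-Hardy Hilbert spaces}
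\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unit ball of the multiplier algebra of every de Branges--Rovnyak space $\hb$, extreme or not. An analytic self-map $m$ of the disk is a contractive multiplier of $\hb$ if and only if there are analytic self-maps $k$ and $\psi$ with $\rho(m,\conj{k})^2+\rho(b,\conj{\psi})^2\le 1$, where $\rho$ is the pseudohyperbolic metric. From this we obtain a linear description of all multipliers, and a density theorem of Kaplansky type: every contractive multiplier is a strong limit of contractive multipliers continuous on the closed disk, which can be taken to be polynomials if $b$ is non-extreme. We also classify the non-extreme multiplier algebras up to isometric isomorphism.
\end{abstract}

\subjclass[2020]{Primary 30H45; Secondary 47B32, 47B35}
\keywords{de Branges--Rovnyak spaces, multipliers, Helson--Szeg\H{o} theorem}

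\maketitle

\section{Introduction}

\subsection{De Branges--Rovnyak spaces}
Let $\Sch$ be the set of analytic maps of the unit disk $\D$ into itself. For $b\in\Sch$, the de Branges--Rovnyak space $\hb$ is the Hilbert space with reproducing kernel
\[ k_b(z,\lambda)=\frac{1-b(z)\conj{b(\lambda)}}{1-z\conj{\lambda}},\qquad z,\lambda\in\D. \]
It is contained in the Hardy space $\hil^2$. Our reference for these spaces is Sarason's book \cite{Sar94}. The symbol $b$ is called \textit{non-extreme} if $\log(1-|b|^2)$ is integrable on the circle $\T$. It then has a \textit{Pythagorean mate}, the outer function $a$ with $a(0)>0$ and $|a|^2+|b|^2=1$ on $\T$.

This article is about the algebra $\Mult{\hb}$ of functions $m$ with $m\hb\subset\hb$, normed by the operator norm. Its size varies greatly with $b$. It consists of the constants if $b$ is inner \cite{Cro}, and it is all of $\hil^\infty$ if $\|b\|_\infty<1$. It contains the polynomials if $b$ is non-extreme. The problem of describing it goes back to Sarason \cite{Sar86}, Lotto and Sarason \cite{LS91,LS93}, Davis and McCarthy \cite{DM} and Su\'arez \cite{Su}.

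\subsection{Universal multipliers and the Lotto--Sarason theorem}
Write $P_+$ for the orthogonal projection of $L^2(\T)$ onto $\hil^2$, set $\To_{\conj a}f=P_+(\conj af)$, and recall that $\BMOA=P_+L^\infty(\T)$. In \cite{LS93}, the multipliers of a non-extreme space are characterized by the boundedness of two products of Hankel operators. This gives the following sufficient condition, which is not necessary in general.

\begin{thm*}[\textbf{Lotto--Sarason}]
If $b$ is non-extreme, then $\hil^\infty\cap\To_{\conj a}\BMOA\subset\Mult{\hb}$.
\end{thm*}

Much more is known about \textit{universal multipliers}, which multiply all spaces in a family at once. Davis and McCarthy \cite{DM} showed that $m$ multiplies every non-extreme space exactly when $\widehat m(n)=O(e^{-c\sqrt n})$ for some $c>0$. Malman and Seco \cite{MS}, building on \cite{LS93}, obtained Lipschitz and Gevrey classes from the families in which $b/a$ lies in a Hardy or a Privalov class. As they point out, explicit descriptions for a single symbol have been available only in special cases, such as rational $b$ \cite{FHR}. We treat a single, arbitrary symbol.

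\subsection{Main results}
Let
\[ \rho(x,y)=\frac{|x-y|}{|1-\conj xy|},\qquad |x|,|y|\le1,\quad \conj xy\ne1, \]
be the pseudohyperbolic distance. If $m,k\in\Sch$, then $\rho(m,\conj k)=|m-\conj k|/|1-mk|$ is defined in $\D$ and almost everywhere on $\T$. Apart from the unimodular constants, all contractive multipliers belong to $\Sch$. Our first theorem identifies them.

\begin{mainthm}\label{T:A}
For $m,b\in\Sch$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $m\in\Mult{\hb}$ and $\|m\|_{\Mult{\hb}}\le1$.
\item There exist $k,\psi\in\Sch$ such that
\begin{equation}\label{E:Pyth}
\rho(m,\conj k)^2+\rho(b,\conj\psi)^2\le1
\end{equation}
holds everywhere in $\D$.
\item There exist $k,\psi\in\Sch$ such that \eqref{E:Pyth} holds almost everywhere on $\T$.
\end{enumerate}
\end{mainthm}

No constant is lost, and nothing is assumed about $b$. The multiplier and the symbol appear in separate terms, each measuring the distance to a conjugate analytic function. Thus $b$ enters the problem only through the weights
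\begin{equation}\label{E:Weight}
\omega_\psi:=\big(1-\rho(b,\conj\psi)^2\big)^{1/2}=\frac{(1-|b|^2)^{1/2}(1-|\psi|^2)^{1/2}}{|1-b\psi|},\qquad\psi\in\Sch,
\end{equation}
on $\T$. This leads to a linear description of the whole algebra.

\begin{mainthm}\label{T:B}
Let $b\in\Sch$. A function $m\in\hil^\infty$ belongs to $\Mult{\hb}$ if and only if there exist $\psi\in\Sch$, $k\in\hil^\infty$ and $M\ge\|m\|_\infty$ such that
\begin{equation}\label{E:Linear}
|m-\conj k|\le M\omega_\psi\quad\text{almost everywhere on }\T.
\end{equation}
The infimum of these $M$ lies between $\frac12\|m\|_{\Mult{\hb}}$ and $2\|m\|_{\Mult{\hb}}$. If $b$ is non-extreme, then
\[ \Mult{\hb}=\hil^\infty\cap\bigcup_\psi\To_{\conj{A_\psi}}\BMOA,\qquad A_\psi:=\frac{a\,a_\psi}{1-b\psi}, \]
where $\psi$ runs over the non-extreme functions in $\Sch$ and $a_\psi$ is the Pythagorean mate of $\psi$.
\end{mainthm}

The term $\psi=0$ of the union is the Lotto--Sarason class. Their condition therefore becomes necessary once $a$ may be replaced by $A_\psi$.

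Sarason proved that the polynomials are dense in every non-extreme space (see \cite{Sar94}). Aleman and Malman \cite{AM} proved that $\A\cap\hb$ is dense in $\hb$ for every $b$, where $\A$ is the disk algebra. We show that both statements hold for multipliers, with no increase of the norm.

\begin{mainthm}\label{T:C}
Let $b\in\Sch$ and $m\in\Mult{\hb}$. There exist $m_j\in\A\cap\Mult{\hb}$ such that
\[ \|m_j\|_{\Mult{\hb}}\le\|m\|_{\Mult{\hb}}\quad\text{and}\quad m_jf\to mf\ \text{ in }\hb\ \text{ for all }f\in\hb. \]
If $b$ is non-extreme, then the $m_j$ can be taken to be polynomials.
\end{mainthm}

So the multiplier algebra of a non-extreme space is the strongly closed algebra generated by the shift, and it can be recovered from the universal multipliers by taking bounded limits. Our last result says that the algebra in turn determines the symbol.

\begin{mainthm}\label{T:D}
Let $b_1,b_2\in\Sch$ be non-extreme. The Banach algebras $\Mult{\hil(b_1)}$ and $\Mult{\hil(b_2)}$ are isometrically isomorphic if and only if $b_2=\tau\circ b_1\circ\sigma$ for some conformal automorphisms $\tau,\sigma$ of $\D$.
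\end{mainthm}

\subsection{Other multiplier results and comments}

\subsubsection{Criteria of Helson--Szeg\H{o} type}
Theorem~\ref{T:A} is a criterion of the kind found by Helson and Szeg\H{o} \cite{HS} and by Cotlar and Sadosky \cite{CS}: an operator inequality holds exactly when auxiliary analytic functions satisfy a pointwise inequality. Analytic approximation in the hyperbolic metric was studied by Helton \cite{He}. In \cite{LS91,Su}, multipliers are represented by Cauchy integrals, and our function $k$ plays the role of the part of such an integral outside the disk.

The equality $\Mult{\hb}=\hil^\infty$ was characterized in \cite{Sar86,DM}. We obtain an exact quantitative form of these results in Section~\ref{S:Solid}.

\subsubsection{Linear fractional parametrizations}
The use of Leech's theorem in this subject is not new. It is known to give linear fractional formulas for contractive multipliers between de Branges--Rovnyak spaces; see \cite[Section 4]{ACS} and the references there, and the related work of Ball and Kriete \cite{BK}. When the two spaces coincide, the formula is an implicit equation which ties $m$ and $b$ to an unknown contractive matrix function. The new step in Theorem~\ref{T:A} is to solve that equation in a way which separates $m$ from $b$.

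\subsubsection{Approximation and isomorphisms}
Dilations and Ces\`aro means can diverge in a non-extreme space \cite{EFKMR}, so the usual proofs of polynomial approximation are not available for Theorem~\ref{T:C}. For a class of spaces with concave shift, Luo and Rydhe \cite{LR} recently proved that multipliers are strong limits of their Ces\`aro means. It was known that shift-invariant subspaces of a non-extreme $\hb$ are invariant under all multipliers (see \cite{Be}), and this also follows from Theorem~\ref{T:C}. Results in the spirit of Theorem~\ref{T:D} for complete Pick spaces are found in \cite{Ha}.

\subsection{Outline of the paper and the methods}
Section~\ref{S:Background} states the published results that we use. Section~\ref{S:Matrix} contains the matrix argument behind Theorem~\ref{T:A}. Section~\ref{S:Approx} proves an approximation theorem for one fixed weight, by a duality argument which borrows from \cite{AM} the use of the Khintchine--Ostrowski theorem. The main theorems are deduced in Section~\ref{S:Proofs}. Section~\ref{S:Final} gives an example and two questions.

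\section{Research of Leech, Clark and others}\label{S:Background}

Integrals written without a measure are taken over $\T$ with respect to normalized arclength. We denote the Smirnov class by $\N^+$, and recall that a function in $\N^+$ with boundary values in $L^p(\T)$ belongs to $\hil^p$.

\subsection{Positive kernels}
By the standard kernel criterion, $m$ is a contractive multiplier of $\hb$ if and only if
\begin{equation}\label{E:Kernel}
\frac{\big(1-m(z)\conj{m(\lambda)}\big)\big(1-b(z)\conj{b(\lambda)}\big)}{1-z\conj\lambda}
\end{equation}
is a positive semidefinite kernel on $\D$. A \textit{Schur matrix} is an analytic function on $\D$ whose values are contractive $2\times2$ matrices. We need the following case of Leech's theorem (see \cite{Le} or \cite[Theorem 8.57]{AMc}).

\begin{thm}[Leech]\label{T:Leech}
Let $F$ and $G$ be rows of two functions in $\hil^\infty$. The kernel
\[ \frac{F(z)F(\lambda)^*-G(z)G(\lambda)^*}{1-z\conj\lambda} \]
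is positive semidefinite if and only if $G=FS$ for a Schur matrix $S$.
\end{thm}

Take $F=(1,\ mb)$ and $G=(m,\ b)$. Then the kernel in the theorem is \eqref{E:Kernel}.

\begin{cor}\label{C:Leech}
Let $m,b\in\Sch$. Then $m$ is a contractive multiplier of $\hb$ if and only if $(m,\ b)=(1,\ mb)S$ for a Schur matrix $S$.
\end{cor}

\subsection{Cauchy transforms}
For a complex measure $\nu$ on $\T$, put $K\nu(z)=\int(1-\conj\zeta z)^{-1}d\nu(\zeta)$. Functions in $L^1(\T)$ are identified with absolutely continuous measures. The space $\K$ of all Cauchy transforms is the dual of $\A$ under the pairing
\[ \ip{m}{K\nu}=\int m\,d\conj\nu, \]
and it is continuously contained in $\hil^{1/2}$ (see \cite{CMR}). If $m$ or $g$ is a polynomial, then $\ip mg=\sum_n\widehat m(n)\conj{\widehat g(n)}$, and we use this formula whenever one of two analytic functions is a polynomial.

The formula $K\sigma=1/(1-\theta)$ is a bijection between probability measures $\sigma$ on $\T$ and functions $\theta\in\Sch$ with $\theta(0)=0$. One calls $\sigma$ the Clark measure of $\theta$. The next result is in \cite[Chapter III]{Sar94}.

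\begin{thm}[Clark, Ball--Lubin]\label{T:Clark}
The map $\varphi\mapsto(1-\theta)K(\varphi\sigma)$ is a partial isometry of $L^2(\sigma)$ onto $\hil(\theta)$.
\end{thm}

It gives a substitute for dilations which is dominated on the boundary.

\begin{cor}\label{C:Dominated}
For every measure $\nu$ on $\T$ there are functions $g_r\in\hil^2$, $0<r<1$, such that
\begin{enumerate}[(i)]
\item $g_r(0)=K\nu(0)$;
\item almost everywhere on $\T$ we have $|g_r|\le2|K\nu|$, and $g_r\to K\nu$ as $r\to1$;
\item $|\int m\conj{g_r}|\le\|\nu\|\,\|m\|_\infty$ for all $m\in\hil^\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\|\nu\|=1$. Let $|\nu|$ be the Clark measure of $\theta$. By Theorem~\ref{T:Clark}, the function $f=(1-\theta)K\nu$ has norm at most $1$ in $\hil(\theta)$. Set $g_r=f/(1-r\theta)$. Then (i) is clear, and (ii) follows from $|1-\theta|\le2|1-r\theta|$.

The kernel $k_{r\theta}-k_\theta$ is positive semidefinite, so $f$ also has norm at most $1$ in $\hil(r\theta)$. The Clark measure $\sigma_r$ of $r\theta$ is a probability measure with bounded density. By Theorem~\ref{T:Clark} again, $g_r=K(\varphi_r\sigma_r)$ with $\|\varphi_r\|_{L^2(\sigma_r)}\le1$. Hence $\int m\conj{g_r}=\int m\conj{\varphi_r}\,d\sigma_r$, which gives (iii).
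\end{proof}

\subsection{Two convergence theorems}
The first is from \cite{Ko}. For the second, see \cite{HJ} or \cite{AM}.

\begin{thm}[Koml\'os]\label{T:Komlos}
Every bounded sequence in $L^1(\T;\C^2)$ has a subsequence whose arithmetic means converge almost everywhere to an integrable function.
\end{thm}

\begin{thm}[Khintchine--Ostrowski]\label{T:KO}
Let $h_j$ be analytic in $\D$, with $\sup_{j}\sup_{r<1}\int\log^+|h_j(r\zeta)|<\infty$. Suppose that their boundary values converge almost everywhere on a set $E\subset\T$ of positive measure. Then $h_j$ converges locally uniformly in $\D$ to a function $h$ in the Nevanlinna class, and $h=\lim_jh_j$ almost everywhere on $E$.
\end{thm}

\section{Schur matrices and the Pythagorean inequality}\label{S:Matrix}

The row $(1,mb,m,b)$ lies on the quadric $x_1x_2=x_3x_4$. The equation in Corollary~\ref{C:Leech} says that it also lies on the graph of $S$, which is a line in projective space. A line meets a quadric twice. The functions $k$ and $\psi$ will be the coordinates of the second point of intersection, which has the form $(k\psi,1,\psi,k)$.

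\subsection{A matrix form of the inequality}
Given $m,b,k,\psi$, put
\[ U=\begin{pmatrix}1&mb\\k\psi&1\end{pmatrix},\qquad V=\begin{pmatrix}m&b\\\psi&k\end{pmatrix}. \]
Multiplying out gives
\begin{equation}\label{E:Gram}
UU^*-VV^*=\begin{pmatrix}(1-|m|^2)(1-|b|^2)&(m-\conj k)(b-\conj\psi)\\[2pt](\conj m-k)(\conj b-\psi)&(1-|k|^2)(1-|\psi|^2)\end{pmatrix}.
\end{equation}

\begin{prop}\label{P:Matrix}
For $m,b,k,\psi\in\Sch$, the following are equivalent.
\begin{enumerate}[(i)]
\item Inequality \eqref{E:Pyth} holds in $\D$.
\item Inequality \eqref{E:Pyth} holds almost everywhere on $\T$.
\item $U^{-1}V$ is a Schur matrix.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $1-mk$, $1-b\psi$ and $\det U=1-mbk\psi$ have positive real part in $\D$. So they are outer, and they are non-zero in $\D$ and almost everywhere on $\T$. Consider a point at which all three are non-zero. We have
\begin{equation}\label{E:Basic}
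(1-|m|^2)(1-|k|^2)=|1-mk|^2-|m-\conj k|^2,
\end{equation}
and likewise for $b$ and $\psi$. Therefore the determinant of \eqref{E:Gram} equals
\[ |1-mk|^2|1-b\psi|^2\big(1-\rho(m,\conj k)^2-\rho(b,\conj\psi)^2\big). \]
The diagonal entries of \eqref{E:Gram} are non-negative. Hence \eqref{E:Pyth} holds at our point if and only if $UU^*\ge VV^*$, that is, if and only if $U^{-1}V$ is a contraction there.

This shows that (i) and (iii) are equivalent, and that they imply (ii). If (ii) holds, then the entries of $U^{-1}V$ lie in $\N^+$ and the matrix is contractive almost everywhere on $\T$. It is then bounded in $\D$, and (iii) follows from the maximum principle.
\end{proof}

\subsection{The second point of intersection}

\begin{prop}\label{P:Second}
Let $m,b\in\Sch$ be non-constant, and let $S=(s_{ij})$ be a Schur matrix with $(m,\ b)=(1,\ mb)S$. Then
\begin{equation}\label{E:kpsi}
k:=\frac{s_{22}}{1-bs_{21}},\qquad\psi:=\frac{s_{21}}{1-ms_{22}}
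\end{equation}
belong to $\Sch$, and $S=U^{-1}V$.
\end{prop}

\begin{proof}
The denominators have no zeros in $\D$, so $k$ and $\psi$ are analytic. The hypothesis reads
\[ s_{11}=m(1-bs_{21}),\qquad s_{12}=b(1-ms_{22}). \]
Consequently
\[ k\psi s_{11}+s_{21}=\psi ms_{22}+\psi(1-ms_{22})=\psi,\qquad k\psi s_{12}+s_{22}=kbs_{21}+k(1-bs_{21})=k. \]
Thus $US=V$, and the matrix \eqref{E:Gram} equals $U(I-SS^*)U^*\ge0$. In particular,
\begin{equation}\label{E:SameSide}
(1-|k|^2)(1-|\psi|^2)\ge0\quad\text{in }\D.
\end{equation}

Fix a point of $\D$ where $mb\ne0$. There $s_{11}s_{12}\ne0$, so that
\[ g(t)=(ts_{11}+s_{21})(ts_{12}+s_{22}) \]
is a polynomial of degree two. Its factors are the entries of $(t,\ 1)S$. For $t=1/(mb)$ this row is $(1/b,\ 1/m)$, so $1/(mb)$ is a fixed point of $g$. The product of the two fixed points is $s_{21}s_{22}/(s_{11}s_{12})=k\psi/(mb)$, so the other one is $k\psi$.

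Since $S$ is a contraction, $|g(t)|\le\frac12\|(t,\ 1)S\|^2\le1$ for $|t|\le1$. By Brouwer's theorem, $g$ has a fixed point in the closed disk. It cannot be $1/(mb)$, and so $|k\psi|\le1$. Together with \eqref{E:SameSide}, this gives $|k|\le1$ and $|\psi|\le1$. By continuity, these bounds hold throughout $\D$.

It remains to exclude unimodular constants. If $k$ were one, the lower diagonal entry of the positive matrix \eqref{E:Gram} would vanish, and hence so would $(m-\conj k)(b-\conj\psi)$. As $|m|<1$, we would get $b=\conj\psi$ in $\D$, making $b$ constant. The same argument applies to $\psi$. Thus $k,\psi\in\Sch$, and $U$ is invertible.
\end{proof}

\subsection{Mixing the weights}
For non-extreme $b$, the next lemma lets us work with weights whose logarithm is integrable.

\begin{lem}\label{L:Mix}
Let $b,\psi\in\Sch$ and $0<c<1$. Then $\psi_c:=c\psi/(1-(1-c)b\psi)$ belongs to $\Sch$, and
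\[ \omega_{\psi_c}^2\ge c\,\omega_\psi^2+(1-c)(1-|b|^2)\quad\text{almost everywhere on }\T. \]
\end{lem}

\begin{proof}
We have $|\psi_c|\le|\psi|$ and $\psi_c/(1-b\psi_c)=c\psi/(1-b\psi)$. The identity
\[ \frac{\conj b-\psi}{1-b\psi}=\conj b-(1-|b|^2)\frac{\psi}{1-b\psi}, \]
applied to $\psi$ and to $\psi_c$, gives
\[ \frac{\conj b-\psi_c}{1-b\psi_c}=c\,\frac{\conj b-\psi}{1-b\psi}+(1-c)\conj b. \]
By convexity, $\rho(b,\conj{\psi_c})^2\le c\rho(b,\conj\psi)^2+(1-c)|b|^2$. This is the claim.
\end{proof}

\section{Approximation with a fixed weight}\label{S:Approx}

Let $\omega:\T\to[0,1]$ be measurable. Define $\B_\omega$ as the set of $m\in\hil^\infty$ with $\|m\|_\infty\le1$ for which there is $k\in\hil^\infty$ with $\|k\|_\infty\le1$ and
\begin{equation}\label{E:Bomega}
|m-\conj k|\le\omega|1-mk|\quad\text{almost everywhere on }\T.
\end{equation}

\begin{prop}\label{P:Approx}
The following hold with respect to pointwise convergence in $\D$.
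\begin{enumerate}[(i)]
\item $\B_\omega\cap\A$ is dense in $\B_\omega$.
\item If $\log\omega\in L^1(\T)$, then the polynomials in $\B_\omega$ are dense in $\B_\omega$.
\end{enumerate}
\end{prop}

If $\omega=0$ almost everywhere, then $\B_\omega$ consists of constants and there is nothing to prove. We exclude this case from now on.

\subsection{A family of norms}
At each point of $\T$, define a norm on $\C^2$ by
\[ N(x,t)=\left\|\begin{pmatrix}x&\sqrt{1-\omega^2}\,t\\0&x-\omega t\end{pmatrix}\right\|. \]
Then $N(x,0)=|x|$ and $N(0,t)=|t|$. Also $|x|\le N(x,t)$, and therefore $|t|\le2N(x,t)$. So the dual norm $N^*(p,q)=\sup\{|x\conj p+t\conj q|:N(x,t)\le1\}$ satisfies
\begin{equation}\label{E:DualNorm}
\max(|p|,|q|)\le N^*(p,q)\le|p|+2|q|.
\end{equation}

Put $y=x-\omega t$. By the usual test for a triangular matrix, $N(x,t)\le1$ if and only if $|x|,|y|\le1$ and $(1-\omega^2)|t|^2\le(1-|x|^2)(1-|y|^2)$. By \eqref{E:Basic}, the last inequality means that $|t|\le|1-x\conj y|$. It follows that $m\in\hil^\infty$ lies in $\B_\omega$ if and only if there is $t\in L^\infty(\T)$ such that
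\begin{equation}\label{E:Convex}
m-\omega t\in\conj{\hil^\infty}\quad\text{and}\quad N(m,t)\le1\ \text{ almost everywhere}.
\end{equation}
To pass from \eqref{E:Bomega} to \eqref{E:Convex}, take $t=(m-\conj k)/\omega$ where $\omega>0$ and $t=0$ elsewhere. In particular, $\B_\omega$ is convex and balanced.

\subsection{The polar set}
We treat the two parts of Proposition~\ref{P:Approx} together. In case (i), let $Y=\A$ and $X=\K$. In case (ii), let $Y$ be the polynomials and $X$ the space of all analytic functions in $\D$. Give $X$ the weak topology induced by $Y$. This is the weak-star topology in case (i), and the topology of convergence of Taylor coefficients in case (ii).

Let $D\subset X$ be the set of functions $g=Ku+K\nu+h$, where $u\in L^1(\T)$, $\nu$ is a measure on $\T$, $h\in\N^+\cap X$ vanishes at $0$, and
\[ \Phi(u,\nu,h):=\int N^*(u,\omega h)+\|\nu\|\le1. \]
The set $D$ is convex and balanced. We need three facts about it.

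\begin{lem}\label{L:Closed}
The set $D$ is closed in $X$.
\end{lem}

\begin{proof}
Let $g_j=Ku_j+K\nu_j+h_j$, with $\Phi(u_j,\nu_j,h_j)\le1$, converge to $g$ in $X$. It suffices to show that $g\in D$. In case (ii) this is because $X$ is metrizable. In case (i) it follows from the Krein--\v Smulian theorem and the separability of $\A$, and we may then assume that $\{g_j\}$ is bounded in $\K$.

By \eqref{E:DualNorm}, the norms $\|u_j\|_1$, $\|\omega h_j\|_1$ and $\|\nu_j\|$ are at most $1$. We pass to arithmetic means of a subsequence, which preserves all our assumptions. By Theorem~\ref{T:Komlos}, we may thus assume that $u_j\to u$ and $\omega h_j\to v$ almost everywhere, where $u,v\in L^1(\T)$.

In case (i), $\{h_j\}$ is bounded in $\K$, and hence in $\hil^{1/2}$. In case (ii), $\{Ah_j\}$ is bounded in $\hil^1$, where $A$ is an outer function with $|A|=\omega$. In both cases Theorem~\ref{T:KO} applies with $E=\{\omega>0\}$. It shows that $h_j\to h$ locally uniformly, where $\omega h=v$ almost everywhere and $h(0)=0$. Moreover $h\in\K$ in case (i) and $Ah\in\hil^1$ in case (ii), so that $h\in\N^+\cap X$.

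Along a subsequence, the measures $\nu_j+(u_j-u)$ converge weak-star to a measure $\nu$. Then $g=Ku+K\nu+h$. To estimate $\Phi$, we argue as in the Brezis--Lieb lemma. The functions
\[ N^*(u_j,\omega h_j)-N^*(u_j-u,\omega h_j-v) \]
converge almost everywhere to $N^*(u,v)$, and they are dominated in modulus by this integrable function. By dominated convergence and \eqref{E:DualNorm},
\[ \int N^*(u,v)+\|u_j-u\|_1\le\int N^*(u_j,\omega h_j)+o(1). \]
Since $\|\nu\|\le\liminf_j(\|\nu_j\|+\|u_j-u\|_1)$, we obtain $\Phi(u,\nu,h)\le1$.
\end{proof}

\begin{lem}\label{L:Prepolar}
If $m\in Y$ and $|\ip mg|\le1$ for all $g\in D$, then $m\in\B_\omega$.
\end{lem}

\begin{proof}
Taking $\nu=0$ and using homogeneity, we get
\[ \Big|\int m\conj u+\int m\conj h\Big|\le\int N^*(u,\omega h),\qquad u\in L^1(\T),\ h\in z\hil^1. \]
Apply the Hahn--Banach theorem in $L^1(\T;\C^2)$, normed by $\int N^*$. It yields $x,t\in L^\infty(\T)$ with $N(x,t)\le1$ almost everywhere and
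\[ \int m\conj u+\int m\conj h=\int x\conj u+\int t\omega\conj h \]
for all such $u$ and $h$. Setting $h=0$ gives $x=m$. Setting $u=0$ gives $m-\omega t\in\conj{\hil^\infty}$. So \eqref{E:Convex} holds.
\end{proof}

\begin{lem}\label{L:Polar}
If $\ell\in D$ is a polynomial, then $|\ip m\ell|\le1$ for all $m\in\B_\omega$.
\end{lem}

\begin{proof}
Write $\ell=Ku+K\nu+h$ with $\Phi(u,\nu,h)\le1$, and let $\varepsilon>0$. Approximate $u$ within $\varepsilon$ in $L^1(\T)$ by a trigonometric polynomial, and add the difference to $\nu$. We may thus assume that $u$ is a trigonometric polynomial and that $\Phi(u,\nu,h)\le1+2\varepsilon$. Then $\ell-Ku$ is a polynomial, so $\omega K\nu=\omega(\ell-Ku)-\omega h$ is integrable on $\T$.

Take $g_r$ from Corollary~\ref{C:Dominated}, and put $h_r=\ell-Ku-g_r$. Then $h_r\in z\hil^2$ and $h_r-h=K\nu-g_r$. By dominated convergence, $\omega h_r\to\omega h$ in $L^1(\T)$ as $r\to1$.

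Let $m\in\B_\omega$, with $t$ as in \eqref{E:Convex}. Since $h_r(0)=0$, we have $\int m\conj{h_r}=\int t\omega\conj{h_r}$. Therefore
\[ |\ip m\ell|=\Big|\int\big(m\conj u+t\omega\conj{h_r}\big)+\int m\conj{g_r}\Big|\le\int N^*(u,\omega h_r)+\|\nu\|. \]
As $r\to1$, the right-hand side tends to $\Phi(u,\nu,h)\le1+2\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of the approximation result}

\begin{proof}[Proof of Proposition~\ref{P:Approx}]
On the unit ball of $\hil^\infty$, pointwise convergence is the same as convergence of Taylor coefficients. Suppose that $m_0\in\B_\omega$ is not in the closure of the convex balanced set $\B_\omega\cap Y$. Then there is a polynomial $\ell$ such that
\[ |\ip{m_0}{\ell}|>1,\qquad|\ip m\ell|\le1\ \text{ for all }m\in\B_\omega\cap Y. \]
By Lemma~\ref{L:Polar}, $\ell\notin D$. By Lemma~\ref{L:Closed}, we can separate $\ell$ from $D$: there is $m\in Y$ with $|\ip m\ell|>1$ and $|\ip mg|\le1$ for all $g\in D$. Lemma~\ref{L:Prepolar} shows that $m\in\B_\omega\cap Y$. This contradicts the choice of $\ell$.
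\end{proof}

\section{Proof of the main theorems}\label{S:Proofs}

\subsection{The unit ball}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Statements (ii) and (iii) are equivalent by Proposition~\ref{P:Matrix}. If they hold, then $S=U^{-1}V$ is a Schur matrix. The first row of the identity $V=US$ is $(m,\ b)=(1,\ mb)S$, so (i) follows from Corollary~\ref{C:Leech}.

Conversely, assume (i). If $m$ is constant, then (ii) holds with $k=\conj m$ and $\psi=0$. If $b$ is constant, it holds with $k=0$ and $\psi=\conj b$. Otherwise, Corollary~\ref{C:Leech} and Proposition~\ref{P:Second} provide $k,\psi\in\Sch$ for which $U^{-1}V$ is a Schur matrix. Then (ii) follows from Proposition~\ref{P:Matrix}.
\end{proof}

In the notation of Section~\ref{S:Approx}, the theorem says that
\begin{equation}\label{E:Ball}
\{m:\|m\|_{\Mult{\hb}}\le1\}=\bigcup_{\psi\in\Sch}\B_{\omega_\psi}.
\end{equation}
Indeed, the inclusion $\subset$ is immediate, since the unimodular constants lie in every $\B_\omega$. Conversely, let $m\in\B_{\omega_\psi}$ and $0<s<1$. Multiplying \eqref{E:Convex} by $s$, we see that $sm$ satisfies \eqref{E:Bomega} with $sk\in\Sch$ in place of $k$. So $sm$ is a contractive multiplier, and we let $s\to1$.

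\subsection{The linear description}

\begin{proof}[Proof of Theorem~\ref{T:B}]
If $\|m\|_{\Mult{\hb}}\le1$, then \eqref{E:Ball} gives \eqref{E:Linear} with $M=2$. Conversely, suppose that \eqref{E:Linear} holds with $M=1\ge\|m\|_\infty$. Then $\|k\|_\infty\le2$, and for $0<s<1/2$ we have
\[ \rho(sm,\conj{sk})\le\frac{s\,\omega_\psi}{1-2s^2}\le\omega_\psi\quad\text{on }\T. \]
By Theorem~\ref{T:A}, $\|m\|_{\Mult{\hb}}\le2$. The first two assertions follow by homogeneity.

Now let $b$ be non-extreme. For non-extreme $\psi$, the function $A_\psi$ is outer with $|A_\psi|=\omega_\psi\le1$ on $\T$. Let $m$ be a multiplier. By Lemma~\ref{L:Mix} with $c=1/2$, we can arrange that $\log\omega_\psi$ is integrable in \eqref{E:Linear}. By \eqref{E:Weight}, $\psi$ is then non-extreme. We have $m-\conj k=\conj{A_\psi}v$ with $v\in L^\infty(\T)$. Applying $P_+$, we get
\[ m=\To_{\conj{A_\psi}}\Big(P_+v+\conj{k(0)/A_\psi(0)}\Big)\in\To_{\conj{A_\psi}}\BMOA. \]
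Conversely, let $m=\To_{\conj{A_\psi}}P_+v$ with $m$ and $v$ bounded. Then $m-\conj{A_\psi}v$ is bounded and is annihilated by $P_+$. So it equals $\conj k$ for some $k\in\hil^\infty$, and \eqref{E:Linear} holds.
\end{proof}

\subsection{Density}

\begin{proof}[Proof of Theorem~\ref{T:C}]
We may assume that $\|m\|_{\Mult{\hb}}=1$. By \eqref{E:Ball}, $m\in\B_{\omega_\psi}$ for some $\psi$. By Proposition~\ref{P:Approx}(i) and \eqref{E:Ball}, $m$ is a pointwise limit of contractive multipliers from $\A$.

Suppose that $b$ is non-extreme, and let $0<s<1$. For $|w|\le1$,
\[ (1+s^2)|1-w|\le|1-s^2w|+|s^2-w|\le2|1-s^2w|. \]
So if $m$ and $k$ satisfy \eqref{E:Bomega} with $\omega=\omega_\psi$, then
\[ |sm-\conj{sk}|\le\sqrt c\,\omega_\psi|1-s^2mk|,\qquad\text{where }\sqrt c=\frac{2s}{1+s^2}<1. \]
By Lemma~\ref{L:Mix}, $sm\in\B_{\omega_{\psi_c}}$ and $\log\omega_{\psi_c}$ is integrable. By Proposition~\ref{P:Approx}(ii) and \eqref{E:Ball}, $sm$ is a pointwise limit of polynomials of multiplier norm at most $1$. Letting $s\to1$, we see that the same is true of $m$.

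For contractive multipliers, pointwise convergence implies convergence in the weak operator topology, because the kernels span a dense subspace of $\hb$. In both cases the approximants come from a convex set, whose weak and strong operator closures agree. Finally, the strong topology is metrizable on bounded sets, so we can choose a sequence.
\end{proof}

\subsection{Invariance under inner factors}\label{S:Solid}
The following consequence of Theorem~\ref{T:A} is the main step towards Theorem~\ref{T:D}.

\begin{cor}\label{C:Solid}
For $m,b\in\Sch$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\varphi m$ is a contractive multiplier of $\hb$ whenever $\varphi\in\hil^\infty$ and $\|\varphi\|_\infty\le1$.
\item $z^nm$ is a contractive multiplier of $\hb$ for every $n\ge0$.
\item There is $\psi\in\Sch$ with $|m|^2+\rho(b,\conj\psi)^2\le1$ almost everywhere on $\T$.
\end{enumerate}
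\end{cor}

\begin{proof}
Theorem~\ref{T:A} with $k=0$ shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). We may suppose that $m\ne0$. Choose $k_n,\psi_n\in\Sch$ for the pair $z^nm,b$ as in Theorem~\ref{T:A}. On $\T$ we have $\rho(z^nm,\conj{k_n})=\rho(m,\conj{z^nk_n})$. So Proposition~\ref{P:Matrix} gives
\[ \rho(m,\conj{z^nk_n})^2+\rho(b,\conj{\psi_n})^2\le1\quad\text{in }\D. \]
Now $z^nk_n\to0$ in $\D$, and a subsequence of $\{\psi_n\}$ converges locally uniformly to some $\psi$. In the limit, $|m|^2+\rho(b,\conj\psi)^2\le1$ in $\D$. Since $m\ne0$, the function $\psi$ is not a unimodular constant. Passing to boundary values gives (iii).
\end{proof}

Two special cases are worth recording. First, take $m$ constant. With $\delta(b)=\inf_{\psi\in\Sch}\|\rho(b,\conj\psi)\|_{L^\infty(\T)}$, we obtain
\[ \sup_{\|\varphi\|_\infty\le1}\|\varphi\|_{\Mult{\hb}}=\sup_{n\ge0}\|z^n\|_{\Mult{\hb}}=\frac{1}{\sqrt{1-\delta(b)^2}}, \]
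where non-multipliers are given infinite norm. Thus $\Mult{\hb}=\hil^\infty$ exactly when $\delta(b)<1$.

Second, the kernel \eqref{E:Kernel} is symmetric in $m$ and $b$, so we may exchange their roles. We find that $m\in\Sch$ is a contractive multiplier of $\hil(Ib)$ for every inner function $I$ if and only if $\rho(m,\conj k)^2\le1-|b|^2$ on $\T$ for some $k\in\Sch$. This is an isometric form of the theorem from \cite{LS93} on the family $\{\hil(Ib)\}_I$, on which \cite{MS} is based.

\subsection{Isometric isomorphisms}
The Pythagorean mate can be read off from the multiplier norm in the following way.

\begin{lem}\label{L:Entropy}
Let $b$ be non-extreme and $\lambda\in\D$. Then
\[ \sup\big\{|m(\lambda)|^2:m\in\Sch,\ \|z^nm\|_{\Mult{\hb}}\le1\text{ for all }n\ge0\big\}=\frac{|a(\lambda)|^2}{1-|b(\lambda)|^2}. \]
\end{lem}

\begin{proof}
Let $m$ be as on the left, and take $\psi$ from Corollary~\ref{C:Solid}. By \eqref{E:Weight}, the function $q=m(1-b\psi)/a\in\N^+$ satisfies $|q|^2+|\psi|^2\le1$ on $\T$, and hence in $\D$. So
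\[ |m(\lambda)|^2\le|a(\lambda)|^2\frac{1-|\psi(\lambda)|^2}{|1-b(\lambda)\psi(\lambda)|^2}\le\frac{|a(\lambda)|^2}{1-|b(\lambda)|^2}. \]
For the reverse inequality, apply Corollary~\ref{C:Solid} with the constant $\psi=\conj{b(\lambda)}$ and with
\[ m=\frac{s\,a\,(1-|b(\lambda)|^2)^{1/2}}{1-\conj{b(\lambda)}b},\qquad0<s<1, \]
and let $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
An automorphism $\tau$ of $\D$ satisfies $1-\tau(x)\conj{\tau(y)}=h(x)\conj{h(y)}(1-x\conj y)$ with $h$ zero-free. Hence, by the criterion \eqref{E:Kernel}, the map $m\mapsto m\circ\sigma$ is an isometric isomorphism of $\Mult{\hb}$ onto $\Mult{\hil(\tau\circ b\circ\sigma)}$. This proves sufficiency. Note also that $\tau\circ b\circ\sigma$ is non-extreme if $b$ is.

Conversely, let $\Theta:\Mult{\hil(b_1)}\to\Mult{\hil(b_2)}$ be an isometric isomorphism, and put $\sigma=\Theta(z)$. For $|\lambda|>1$, the function $1/(z-\lambda)$ is a multiplier of every non-extreme space \cite{DM}, so $\sigma-\lambda$ is invertible. Since $\Theta$ is injective, $\sigma$ is not constant. Hence $\sigma\in\Sch$.

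For $\lambda\in\D$, the operator $Q_\lambda f=(f-f(\lambda))/(z-\lambda)$ acts on $\hil(b_1)$ (see \cite[Chapter II]{Sar94}). The identity $Q_\lambda(mf)=fQ_\lambda m+m(\lambda)Q_\lambda f$ shows that it also maps multipliers to multipliers. Apply $\Theta$ to $m=m(\lambda)+(z-\lambda)Q_\lambda m$ with $\lambda=\sigma(w)$, and evaluate at $w$. We get $\Theta(m)=m\circ\sigma$. The inverse of $\Theta$ has the same form, so $\sigma$ is an automorphism.

After composing the symbols with automorphisms, we may therefore assume that the two algebras coincide with equal norms, and that $b_1(0)=b_2(0)=0$. Let $a_1,a_2$ be the Pythagorean mates. Lemma~\ref{L:Entropy} gives $|a_1|^2(1-|b_2|^2)=|a_2|^2(1-|b_1|^2)$ in $\D$. By polarization,
\[ a_1(z)\conj{a_1(w)}\big(1-b_2(z)\conj{b_2(w)}\big)=a_2(z)\conj{a_2(w)}\big(1-b_1(z)\conj{b_1(w)}\big),\qquad z,w\in\D. \]
Setting $w=0$ shows that $a_1=a_2$. Hence $|b_1|=|b_2|$ in $\D$, and so $b_2$ is a unimodular multiple of $b_1$.
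\end{proof}

\section{Further comments and remarks}\label{S:Final}

\subsection{An example}
For $0<\alpha<1$, consider the lens map $L_\alpha=(w^\alpha-1)/(w^\alpha+1)$, where $w=(1+z)/(1-z)$. On $\T$ we have $\rho(L_\alpha,\conj{L_\alpha})=\sin(\pi\alpha/2)$. Taking $k=L_\alpha$ and $\psi=L_\beta$ in Theorem~\ref{T:A}, we see that $L_\alpha$ is a contractive multiplier of $\hil(L_\beta)$ whenever $\alpha+\beta\le1$. This range is exact. Indeed, positivity of \eqref{E:Kernel} at the two points $0$ and $\tanh x$ forces $\cosh(\alpha x)\cosh(\beta x)\le\cosh x$, and we let $x\to\infty$.

\subsection{Choosing the auxiliary functions}
Like the Helson--Szeg\H{o} theorem, Theorem~\ref{T:A} asserts the existence of auxiliary functions, and it is not a testing condition. Formula \eqref{E:kpsi} produces $k$ and $\psi$ from any solution of Leech's equation, and they depend on $m$. For which $b$ does a single $\psi$ serve for all multipliers in Theorem~\ref{T:B}?

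\subsection{Symbols of higher rank}
Corollary~\ref{C:Leech} extends to spaces $\hil(B)$ with a row symbol $B$. The argument of Section~\ref{S:Matrix}, however, uses that the graph of a $2\times2$ matrix is a projective line. We do not know what should replace \eqref{E:Pyth} for such spaces.

\end{document}
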